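\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ot{\otimes}
\newcommand\tr{\operatorname{tr}}
\newcommand\spn{\operatorname{span}}

\begin{document}
\title[Zero product preserving transformations]{Zero product preserving
transformations on rank-one idempotents:\\
A direct proof of Moln\'ar's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar determined the bijections of the set of rank-one idempotents
on a Banach space which preserve zero products in both directions. We
give a short, self-contained proof of his theorem. The underlying
field automorphism is read off from the pairing between vectors and
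functionals, so that neither Ovchinnikov's theorem nor the fundamental
theorem of projective geometry is needed. Only the Hahn--Banach and
closed graph theorems are quoted.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

According to Wigner's theorem, a bijection of the rays of a complex
Hilbert space which preserves transition probabilities is implemented
by a unitary or an antiunitary operator. Uhlhorn \cite{Uhlhorn} showed
that in dimension at least 3 it suffices to preserve orthogonality in
both directions. Van den Broek \cite{Broek} obtained an analogue for
finite dimensional spaces with an indefinite metric, and Moln\'ar
\cite{Molnar} extended it to the indefinite inner product generated by
any invertible bounded operator on a Hilbert space of dimension at
least 3. Moln\'ar's result rests on a theorem about idempotents on
Banach spaces, and the purpose of this note is to simplify the proof
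of that theorem.

Let $X$ be a Banach space over $\K$, where $\K$ is $\R$ or $\C$. We
write $I_1(X)$ for the set of bounded linear idempotents of rank one
on $X$. The theorem is the following.

\begin{mainthm}[Moln\'ar \cite{Molnar}]
Suppose that $\dim X\geq 3$ and that $\phi:I_1(X)\to I_1(X)$ is a
bijection satisfying
\[
PQ=0 \Longleftrightarrow \phi(P)\phi(Q)=0 \qquad (P,Q\in I_1(X)).
\]

If $X$ is real, or complex and infinite dimensional, then
\begin{equation}\label{E:form}
\phi(P)=APA^{-1} \qquad (P\in I_1(X))
\end{equation}
for some invertible bounded operator $A:X\to X$, which is linear in
the real case and linear or conjugate-linear in the complex case.

If $X=\C^n$, then there are an invertible $n\times n$ matrix $M$ and a
ring automorphism $h$ of $\C$ such that
\begin{equation}\label{E:matrix}
\phi(P)=Mh(P)M^{-1} \qquad (P\in I_1(\C^n)),
\end{equation}
where $h$ is applied to $P$ entrywise.
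\end{mainthm}

The original proof extends $\phi$ to the idempotents of finite rank
and applies Ovchinnikov's description \cite{Ovchinnikov} of the
automorphisms of the poset of idempotents. This produces a ring
automorphism $h$ of $\K$ with
\begin{equation}\label{E:trace}
\tr \phi(P)\phi(Q)=h(\tr PQ).
\end{equation}
A second extension, to all finite rank operators, then makes a theorem
of Omladi\v c and \v Semrl \cite{OS} applicable. The simplest earlier
proof we know of is due to \v Semrl \cite{Semrl} and goes through
projective geometry. That route also depends on two substantial
results. The fundamental theorem of projective geometry
\cite{Artin,Faure} supplies a semilinear bijection. Its continuity
comes from the theory of semilinear maps preserving closed hyperplanes,
developed by Mackey \cite{Mackey}, Kakutani and Mackey \cite{KM}, and
Fillmore and Longstaff \cite{FL}.

We use none of these results. The point is that $\phi$ acts on vectors
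and on functionals simultaneously, and that it pays to keep both
actions instead of passing to a single collineation. After a
normalization, the pairing of the images of a vector $x$ and a
functional $f$ is unchanged when either $x$ or $f$ is moved without
changing $f(x)$. It is therefore a function $h$ of the number $f(x)$
alone. One functional equation shows that $h$ is an automorphism, and
duality then gives the operator $A$, its semilinearity and its
continuity. No basis is chosen, and no induction on the number of
coordinates is needed.

Several ingredients are borrowed. The passage to ranges and kernels in
Step~1 is the usual start of the projective approach \cite{Semrl}. Our
key identity \eqref{E:key} is a special case of Moln\'ar's formula
\eqref{E:trace}, and the extension in Step~4 imitates his extension to
finite rank operators. Defining many scalar functions and then showing
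that they coincide is familiar from Artin's proof of the fundamental
theorem \cite[Theorem 2.26]{Artin}. The Lemma is the classical argument
of \cite[Lemma 2]{KM}, in the form suited to our situation. Our
contribution is the direct derivation of \eqref{E:key} and of the
properties of $h$ in Steps~2 and~3, and the resulting proof.

\begin{remark}
The injectivity of $\phi$ is never used. Moreover, $h$ and $A$ are
constructed solely from properties (a) and (b) in Step~1. Hence the
same argument gives the form of the pairs of ray transformations in
\cite[Corollary 1]{Molnar}, from which the Uhlhorn-type theorem for
indefinite inner product spaces is deduced there.
\end{remark}

\section{Proofs}

Let $X'$ be the dual of $X$. For $x\in X$ and $f\in X'$ we put
$\la x,f\ra=f(x)$ and denote by $x\ot f$ the operator
$y\mapsto \la y,f\ra x$. We write $u\sim v$ if $u$ is a nonzero scalar
multiple of $v$. An additive map $A$ is called $h$-semilinear if
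$A(\lambda x)=h(\lambda)Ax$ for all $\lambda$ and $x$.

By the Hahn--Banach theorem, the values of an element of $X'$ can be
prescribed arbitrarily on finitely many linearly independent vectors.
In particular, $z\in\spn\{x,y\}$ if and only if every element of $X'$
annihilating $x$ and $y$ annihilates $z$. By linear algebra, both
statements remain true when the roles of $X$ and $X'$ are exchanged.
The word ``dually'' will always refer to this exchange.

The following lemma is needed only in the last step.

\begin{lemma}
Let $X$ be an infinite dimensional complex Banach space and $h$ a ring
automorphism of $\C$. If some maps $A:X\to X$ and $B:X'\to X'$ satisfy
$\la Ax,Bf\ra=h(\la x,f\ra)$ for all $x$ and $f$, then $h$ is the
identity or the conjugation.
\end{lemma}

\begin{proof}
Choose inductively a unit vector $x_n\in\bigcap_{k<n}\ker f_k$ and a
functional $f_n$ with $\la x_n,f_n\ra=1$ and $\la x_k,f_n\ra=0$ for
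$k<n$. This is possible because $x_1,\dots,x_n$ are linearly
independent at each stage. If $h$ were unbounded on every disc about
$0$, we could pick $|\lambda_n|\leq 2^{-n}$ with
$|h(\lambda_n)|>n\|Bf_n\|$. For $x=\sum_n\lambda_nx_n$ this would give
\[
n\|Bf_n\|<|h(\lambda_n)|=|\la Ax,Bf_n\ra|\leq \|Ax\|\,\|Bf_n\|
\]
for all $n$, which is absurd. So the additive function $h$ is bounded
near $0$, hence continuous. As it fixes $\Q$, it fixes $\R$, and
$h(i)=\pm i$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
\emph{Step 1. The action on vectors and functionals.}
The elements of $I_1(X)$ are the operators $x\ot f$ with
$\la x,f\ra=1$, and every nonzero $x$ and every nonzero $f$ occurs in
such an operator. The product $(y\ot f)(x\ot g)$ of two of them
vanishes exactly when $\la x,f\ra=0$. So $P,Q\in I_1(X)$ have the same
range if and only if $RP=0\Leftrightarrow RQ=0$ for all $R\in I_1(X)$,
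and the same kernel if and only if $PR=0\Leftrightarrow QR=0$ for all
$R\in I_1(X)$. Being surjective, $\phi$ preserves both relations. We
can therefore assign a nonzero vector $Tx$ to each nonzero $x\in X$,
and a nonzero functional $Sf$ to each nonzero $f\in X'$, so that
\[
\phi(x\ot f)\sim Tx\ot Sf \qquad\text{whenever } \la x,f\ra=1.
\]
For nonzero $x,y,z,f$ we have:
\begin{itemize}
\item[(a)] $\la Tx,Sf\ra=0$ if and only if $\la x,f\ra=0$.
\item[(b)] Every vector is a multiple of a value of $T$, and dually
for $S$.
\item[(c)] If $z\in\spn\{x,y\}$, then $Tz\in\spn\{Tx,Ty\}$, and dually
for $S$. In particular, $z\sim x$ implies $Tz\sim Tx$.
\end{itemize}
Here (a) and (b) restate the zero product condition and the
surjectivity of $\phi$. For (c), note that if $Sf$ annihilates $Tx$
and $Ty$, then $f$ annihilates $x$ and $y$, hence $z$, and so $Sf$
annihilates $Tz$. By (b), this accounts for all functionals
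annihilating $Tx$ and $Ty$.

\smallskip
\emph{Step 2. The function $h$.}
Fix $x_0,f_0$ with $\la x_0,f_0\ra=1$ and put
\[
E=\{x\in X:\la x,f_0\ra=1\},\qquad F=\{f\in X':\la x_0,f\ra=1\}.
\]
Each $Tx$ and each $Sf$ may be rescaled freely. By (a) we can thus
arrange first that $\la Tx_0,Sf_0\ra=1$, and then that
$\la Tx,Sf_0\ra=\la Tx_0,Sf\ra=1$ for all $x\in E$ and $f\in F$. Then
\begin{equation}\label{E:onto}
T(E)=\{y:\la y,Sf_0\ra=1\},\qquad S(F)=\{g:\la Tx_0,g\ra=1\}.
\end{equation}
Indeed, if $\la y,Sf_0\ra=1$, then $y\sim Tx$ for some $x$, which by
(a) and (c) can be taken in $E$, and this forces $y=Tx$. The second
equality follows dually. In particular, both $E$ and $T(E)$ span $X$,
and both $F$ and $S(F)$ span $X'$.

For distinct $x,y\in E$, the vector $T(x-y)$ is a linear combination
of $Tx$ and $Ty$ which is annihilated by $Sf_0$. Hence
\begin{equation}\label{E:diff}
T(x-y)\sim Tx-Ty.
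\end{equation}
By (a), this and its dual show that for $x,y\in E$ and $f,g\in F$,
\begin{align}
\la x,f\ra=\la y,f\ra \ &\Longrightarrow\
\la Tx,Sf\ra=\la Ty,Sf\ra, \label{E:left}\\
\la x,f\ra=\la x,g\ra \ &\Longrightarrow\
\la Tx,Sf\ra=\la Tx,Sg\ra. \label{E:right}
\end{align}

Let $x\in E\setminus\{x_0\}$. As $f$ runs through $F$, the number
$\la x,f\ra$ runs through $\K$. So by \eqref{E:right} there is a unique
function $h_x:\K\to\K$ with $\la Tx,Sf\ra=h_x(\la x,f\ra)$ for all
$f\in F$. If $y\in E$ and $x_0,x,y$ are linearly independent, then for
any $t\in\K$ some $f\in F$ has $\la x,f\ra=\la y,f\ra=t$, and
\eqref{E:left} yields $h_x=h_y$. If instead $y\in E\setminus\{x_0\}$
lies in the plane $\spn\{x_0,x\}$, we use $\dim X\geq3$ to pick
$z\in E$ outside this plane, and get $h_x=h_z=h_y$. Thus all the $h_x$
are one function $h$. We have $h(0)=0$ by (a), and $h(1)=1$ by taking
$f=f_0$. Consequently,
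\begin{equation}\label{E:key}
\la Tx,Sf\ra=h(\la x,f\ra)\qquad (x\in E,\ f\in F),
\end{equation}
both sides being $1$ when $x=x_0$. By \eqref{E:onto} the left side
takes every value in $\K$, so $h$ is surjective.

\smallskip
\emph{Step 3. $h$ is a ring automorphism.}
Fix $x,y\in E$ with $x_0,x,y$ linearly independent, and let
$\lambda\in\K$. Since $\lambda x+(1-\lambda)y\in E$, it follows from
(c) and \eqref{E:onto} that
\[
T(\lambda x+(1-\lambda)y)=\alpha Tx+(1-\alpha)Ty
\]
for some $\alpha\in\K$. Given $s,t\in\K$, choose $f\in F$ with
$\la x,f\ra=s$ and $\la y,f\ra=t$, and apply $Sf$ to this equality. By
\eqref{E:key},
\[
h(\lambda s+(1-\lambda)t)=\alpha h(s)+(1-\alpha)h(t).
\]
The choices $(s,t)=(1,0)$ and $(0,1)$ give $\alpha=h(\lambda)$ and
$1-\alpha=h(1-\lambda)$. Now $t=0$ shows that $h$ is multiplicative.
The right side therefore equals $h(\lambda s)+h((1-\lambda)t)$, and
$\lambda=1/2$ shows that $h$ is additive. A surjective ring
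homomorphism of $\K$ onto itself is an automorphism.

\smallskip
\emph{Step 4. The operator $A$.}
For finite linear combinations $x=\sum_i\lambda_iy_i$ and
$f=\sum_j\mu_jg_j$ with $y_i\in E$ and $g_j\in F$, put
\[
Ax=\sum_ih(\lambda_i)Ty_i,\qquad Bf=\sum_jh(\mu_j)Sg_j.
\]
Whichever representations are used, \eqref{E:key} and Step~3 give
\begin{equation}\label{E:pair}
\la Ax,Bf\ra=h(\la x,f\ra)\qquad (x\in X,\ f\in X').
\end{equation}
The sums defining $Ax$ and $Bf$ exhaust $X$ and $X'$, respectively. So
\eqref{E:pair} shows that $A$ and $B$ are well defined and injective.
They are thus $h$-semilinear bijections, which agree with $T$ on $E$
and with $S$ on $F$.

A nonzero $x\in X$ is either a multiple of an element of $E$ or the
difference of the elements $x_0+x$ and $x_0$ of $E$. By (c) in the
first case and \eqref{E:diff} in the second, $Tx\sim Ax$. Dually,
$Sf\sim Bf$. For $P=x\ot f\in I_1(X)$ we get $\phi(P)\sim Ax\ot Bf$.
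Both operators are idempotents, as $\la Ax,Bf\ra=1$, so they are equal.
Hence
\[
\phi(P)Ay=h(\la y,f\ra)Ax=APy \qquad (y\in X),
\]
which is \eqref{E:form}.

\smallskip
\emph{Step 5. The three cases.}
If $X=\C^n$, then $Ax=Mh(x)$, where the columns of the invertible
matrix $M$ are the images under $A$ of the standard basis vectors.
Thus \eqref{E:form} becomes \eqref{E:matrix}.

If $X$ is real, then $h$ fixes $\Q$ and is increasing, because it
preserves squares; so it is the identity. If $X$ is complex and
infinite dimensional, then $h$ is the identity or the conjugation by
the Lemma. In both cases $h$ is continuous and $A$ is real-linear.
Suppose that $y_n\to0$ and $Ay_n\to y$. By \eqref{E:pair},
$\la y,Bf\ra=\lim_n h(\la y_n,f\ra)=0$ for every $f\in X'$, so $y=0$.
By the closed graph theorem, $A$ and $A^{-1}$ are bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin}
E. Artin, \emph{Geometric Algebra}, Interscience, New York, 1957.

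\bibitem{Broek}
P. M. Van den Broek, \emph{Symmetry transformations in indefinite
metric spaces: A generalization of Wigner's theorem}, Physica A
\textbf{127} (1984), 599--612.

\bibitem{Faure}
C.-A. Faure, \emph{An elementary proof of the fundamental theorem of
projective geometry}, Geom. Dedicata \textbf{90} (2002), 145--151.

\bibitem{FL}
P. A. Fillmore and W. E. Longstaff, \emph{On isomorphisms of lattices
of closed subspaces}, Canad. J. Math. \textbf{36} (1984), 820--829.

\bibitem{KM}
S. Kakutani and G. W. Mackey, \emph{Ring and lattice characterizations
of complex Hilbert space}, Bull. Amer. Math. Soc. \textbf{52} (1946),
727--733.

\bibitem{Mackey}
G. W. Mackey, \emph{Isomorphisms of normed linear spaces}, Ann. of
Math. \textbf{43} (1942), 244--260.

\bibitem{Molnar}
L. Moln\'ar, \emph{Orthogonality preserving transformations on
indefinite inner product spaces: Generalization of Uhlhorn's version of
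Wigner's theorem}, J. Funct. Anal. \textbf{194} (2002), 248--262;
arXiv:math/0209057.

\bibitem{OS}
M. Omladi\v c and P. \v Semrl, \emph{Additive mappings preserving
operators of rank one}, Linear Algebra Appl. \textbf{182} (1993),
239--256.

\bibitem{Ovchinnikov}
P. G. Ovchinnikov, \emph{Automorphisms of the poset of skew
projections}, J. Funct. Anal. \textbf{115} (1993), 184--189.

\bibitem{Semrl}
P. \v Semrl, \emph{Applying projective geometry to transformations on
rank one idempotents}, J. Funct. Anal. \textbf{210} (2004), 248--257.

\bibitem{Uhlhorn}
U. Uhlhorn, \emph{Representation of symmetry transformations in quantum
mechanics}, Ark. Fysik \textbf{23} (1963), 307--340.

\end{thebibliography}

\end{document}
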